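# A short proof of the 3-categorical description of $G$-crossed braided categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Penneys and Reutter showed that $G$-crossed braided categories are the same as 3-categories with a functor from $\mathrm BG$ that is essentially surjective on objects and 1-morphisms. We give a short proof of this equivalence. Both sides are compared with a 2-category of free Gray-monoids and strict morphisms. The coherence equations follow from one cancellation lemma, applied to axioms that involve only the elements of $G$.

## 1. Introduction

A *$G$-crossed braided category* is a monoidal category that is graded and acted on by a group $G$, with a braiding twisted by the action [EGNO, §8.24]. Such categories are the algebraic input for homotopy quantum field theories [Tur], and they describe twisted sectors in conformal field theory [Müg].

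For the trivial group they are braided monoidal categories. By the delooping hypothesis [BS, §5.6], these should be pointed 3-categories with essentially one object and one 1-morphism. Jones, Penneys and Reutter proved such a description for every group, with the point replaced by the one-object groupoid $\mathrm BG$. In this article we give a short proof of their theorem. Throughout, 3-categories and their morphisms are the weak ones of [Gur].

**Theorem A** ([JPR, Theorem A]). *Let $G$ be any group, and let $3\mathsf{Cat}_G$ be the 4-category of 3-categories under $\mathrm BG$ whose structure functor is essentially surjective on objects and 1-morphisms. Then $3\mathsf{Cat}_G$ is equivalent to the 2-category $G\mathsf{CrsBrd}$ of $G$-crossed braided categories. In particular, the 2-category of morphisms between two parallel 2-morphisms of $3\mathsf{Cat}_G$ is empty or contractible.*

Remarks 3.2 and 4.2 spell out how the statement is to be read. For the proof we introduce a 2-category $\mathsf{Gray}_G^{\mathrm{fr}}$. Its objects are the Gray-monoids whose monoid of objects is $G$ and whose 1-cells are freely generated, and its 1-morphisms are strict. We construct equivalences
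$$3\mathsf{Cat}_G\ \xleftarrow[\ \text{Thm. 3.4}\ ]{\sim}\ \mathsf{Gray}_G^{\mathrm{fr}}\ \xrightarrow[\ \text{Thm. 4.1}\ ]{\sim}\ G\mathsf{CrsBrd}.$$

**Corollary B.** *Pointed 3-categories with essentially one object and one 1-morphism form a 2-category equivalent to that of braided monoidal categories.*

The closest earlier work is [JPR] itself. From there we take the plan of strictifying one dimension at a time, the short treatment of 3- and 4-morphisms, and the dictionary of §4.2, one direction of which is due to Cui [Cui]. We use none of the results of [JPR]. We also avoid Buhné's strictification theorem [Buh], on which its treatment of objects rests.

Our tools are familiar from two-dimensional category theory. Icons are due to Lack [Lac2]. Monoidal structures with iconic constraints appear in [Shu, CG], where the doubly degenerate case is identified with braided categories by means of [JS]. Free algebras and the pseudolimit of an arrow are standard devices for replacing weak morphisms by strict ones [BKP, Lac1]; see [Fer] for cofibrant replacement of Gray-categories. Lemma 3.7 adapts the usual strictification by words. We quote three coherence theorems, those of Mac Lane [Mac], Gordon–Power–Street [GPS] and Galindo [Gal], and state each where it is used.

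### 1.1. Coherence equations from equations on objects

Two observations replace the diagram computations of [JPR, Appendices B and C].

First, the middle term above has only strict morphisms. So we never convert a weak 3-functor into a weak crossed functor or back, and we need not check that such a conversion respects composition.

Second, two pseudonatural transformations are equal as soon as they are joined to a third by invertible modifications with the same components (Lemma 2.3). Components are indexed by objects, hence by elements of $G$, and the required equalities of components are exactly the axioms of the pointing. One argument therefore works in three dimensions. The labels below are those of Appendix A.

| To strictify | we need | which follows from |
|---|---|---|
| an object $(\mathcal C,\pi)$ | the pentagon for an associator | (F-1) for $\pi$ |
| a 1-morphism $(A,\alpha)$ | associativity of a tensor product | (T-1) for $\alpha$ |
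| a 2-morphism $(\eta,m)$ | monoidality of an icon | (M-1) for $m$ |

### 1.2. Outline

Section 2 recalls Gray-monoids and proves the cancellation lemma. Section 3 proves the left-hand equivalence, and Section 4 the right-hand one. Appendix A lists the definitions of 3-functors and their higher morphisms.

## 2. Background on Gray-monoids

Our 2-categories are strict. We write $\circ$ for composition of 1-cells and for whiskering, and $\cdot$ for vertical composition of 2-cells. A pseudofunctor $F$ has compositors $F^2$ and unitors $F^1$, and it is *normal* if its unitors are identities.

### 2.1. Gray-monoids

**Definition 2.1.** A *Gray-monoid* is a 2-category $\mathcal C$ with a strictly associative and unital normal pseudofunctor $\otimes:\mathcal C\times\mathcal C\to\mathcal C$ that is *cubical*: the compositor
$$(x\otimes y)\circ(x'\otimes y')\Rightarrow(x\circ x')\otimes(y\circ y')$$
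is an identity whenever $y$ or $x'$ is an identity 1-cell. The corresponding one-object 3-category is $\mathrm B\mathcal C$.

We write tensoring with an object as juxtaposition, which binds more tightly than $\circ$. For $x:a\to b$ and $y:c\to d$ we have $x\otimes y=xd\circ ay$.

The definition has a well-known unpacked form [GPS]. The objects form a monoid, which acts strictly on both sides of $\mathcal C$ by commuting 2-functors. There are natural invertible *interchangers*
$$\phi_{x,y}:xd\circ ay\Rightarrow by\circ xc,$$
which respect identities and composition in each variable, and for every object $k$ they satisfy
$$\phi_{kx,y}=k\phi_{x,y},\qquad\phi_{xk,y}=\phi_{x,ky},\qquad\phi_{x,yk}=\phi_{x,y}k.\tag{2.1}$$

### 2.2. Pointwise calculus

Let $[\mathcal K,\mathcal D]$ be the 2-category of pseudofunctors $\mathcal K\to\mathcal D$, pseudonatural transformations and modifications. We call the latter two *2-transformations* and *2-modifications*.

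A 2-transformation $t:F\Rightarrow H$ has components $t_a:F(a)\to H(a)$ and invertible 2-cells $t_x:t_b\circ F(x)\Rightarrow H(x)\circ t_a$ for $x:a\to b$. A family $\sigma_a:s_a\Rightarrow t_a$ is a 2-modification $s\Rrightarrow t$ if
$$t_x\cdot(\sigma_b\circ F(x))=(H(x)\circ\sigma_a)\cdot s_x.\tag{2.2}$$
An *icon* is a 2-transformation whose components $t_a$ are identities. Thus our icons are invertible. By (2.2), a 2-modification with identity components is an identity.

If $\mathcal D$ is a Gray-monoid, then so is $[\mathcal K,\mathcal D]$. Indeed, postcomposition with $\otimes$ is a strictly associative and unital pseudofunctor. Its constraints have those of $\otimes$ as components, so it is normal and cubical. Precomposition with a pseudofunctor $\mathcal K'\to\mathcal K$ preserves all this structure strictly.

**Notation 2.2.** We let variables $a,b,c,d$ stand for pseudofunctors out of a common 2-category, usually the projections out of a product. Objects are regarded as constant 2-functors. If $\mu$ is a 2-transformation on $\mathcal C\times\mathcal C$, then $\mu_{a,b}$ is its restriction along $(a,b)$. A formula in these variables lives in some $[\mathcal K,\mathcal D]$, and its components are given by the same formula for objects.

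**Lemma 2.3** (Transport and cancellation).

1. *Given a 2-transformation $t$ and invertible 2-cells $\sigma_a:s_a\Rightarrow t_a$, there is a unique 2-transformation $s$ with components $s_a$ that makes $\sigma$ a 2-modification.*
2. *Let $F,F'$ agree on objects. Let $u:H\Rightarrow F$ and $t:H\Rightarrow F'$ be 2-transformations, with each $u_a$ an equivalence, and let $\sigma_a:u_a\Rightarrow t_a$ be invertible. There is a unique icon $\zeta:F\Rightarrow F'$ that makes $\sigma$ a 2-modification $\zeta\circ u\Rrightarrow t$. The dual statement holds for $u\circ\zeta$.*
3. *Let $H$ be a pseudofunctor. Choose equivalences $u_a:H(a)\to F(a)$ and, for each $x:a\to b$, a 1-cell $F(x)$ and an invertible $u_x:u_b\circ H(x)\Rightarrow F(x)\circ u_a$. Then $F$ extends uniquely to a pseudofunctor that makes $u$ a 2-transformation.*
4. *If $\mathcal K$ is discrete, each family of 1-cells underlies a unique 2-transformation, and each family of 2-cells is a 2-modification.*

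*Proof.* (1) Equation (2.2) determines $s_x$. The axioms for $s$ are those for $t$ conjugated by $\sigma$.

(2) By (1) we may assume that $\sigma$ is the identity. The condition becomes $\zeta_x\circ u_a=t_x\cdot u_x^{-1}$. This determines $\zeta_x$, because $-\circ u_a$ is fully faithful. After whiskering with $u_a$, each axiom for $\zeta$ follows from the same axiom for $t$ and $u$.

(3) The naturality, composition and unit axioms for $u$ prescribe $F(f)\circ u_a$, $F^2\circ u_a$ and $F^1\circ u_a$, where $f$ is a 2-cell. So they determine $F(f)$, $F^2$ and $F^1$. After whiskering with $u_a$, the axioms for $F$ are those for $H$ conjugated by the cells $u_x$.

(4) The unit axiom determines $t_{1_a}$ from $F^1$ and $H^1$. The remaining axioms and (2.2) then hold automatically. ∎

## 3. Strictifying $G$-pointed 3-categories

**Definition 3.1** ([JPR, Definition 3.2]). An object of $3\mathsf{Cat}_G$ is a 3-category $\mathcal T$ with a 3-functor $\pi^{\mathcal T}:\mathrm BG\to\mathcal T$ that is essentially surjective on objects and 1-morphisms. The morphisms are those of the under-category.

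- A 1-morphism $\mathcal T\to\mathcal U$ is a 3-functor $A$ with an invertible transformation $\alpha:\pi^{\mathcal U}\Rightarrow A\circ\pi^{\mathcal T}$.
- A 2-morphism $(A,\alpha)\Rightarrow(B,\beta)$ is a transformation $\eta:A\Rightarrow B$ with an invertible modification $m$ from $\beta$ to the composite of $\alpha$ and $\eta\circ\pi^{\mathcal T}$.
- A 3-morphism $(\eta,m)\Rrightarrow(\zeta,n)$ is a modification $p:\eta\Rrightarrow\zeta$ with an invertible perturbation $\rho$ from $n$ to the composite of $m$ and $p\circ\pi^{\mathcal T}$.
- A 4-morphism $(p,\rho)\to(q,\delta)$ is a perturbation $\xi:p\to q$ such that $\delta$ is the composite of $\rho$ and $\xi\circ\pi^{\mathcal T}$.

**Remark 3.2.** As in [JPR, Remark 3.3], no particular model of 4-categories is intended. Theorem A stands for the following two assertions.

1. The 2-, 3- and 4-morphisms between two parallel 1-morphisms form a bicategory equivalent to a set.
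2. The bicategory of objects, 1-morphisms and equivalence classes of 2-morphisms is equivalent to $G\mathsf{CrsBrd}$.

These presuppose that 3-functors and their higher morphisms compose as in a 4-category, and we take for granted the same formal properties as [JPR]. A morphism of $3\mathsf{Cat}_G$ is an equivalence if its underlying morphism is a triequivalence, or a transformation or modification with invertible components. Composition with an equivalence preserves hom categories up to equivalence. Invertibility is treated as a property, and precomposition with a strict functor is restriction of data.

**Definition 3.3.** A *$G$-Gray-monoid* is a Gray-monoid whose monoid of objects is $G$. A *strict morphism* of these is a 2-functor that is the identity on objects and commutes with $\otimes$. An icon $\zeta$ between strict morphisms is *monoidal* if $\zeta_{x\otimes y}=\zeta_x\otimes\zeta_y$. These form a 2-category $\mathsf{Gray}_G$.

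A $G$-Gray-monoid is *free* if its underlying category is freely generated by a set of 1-cells on which $G\times G$ acts freely by $x\mapsto gxh^{-1}$. The free ones span a full sub-2-category $\mathsf{Gray}_G^{\mathrm{fr}}$. A *cover* is a strict morphism that is surjective on 1-cells and locally fully faithful.

For a $G$-Gray-monoid $\mathcal C$, the inclusion of $G$ makes $\mathrm B\mathcal C$ an object of $3\mathsf{Cat}_G$. A strict morphism $P$ gives a 1-morphism $(P,\mathrm{id})$.

For an icon $\zeta:P\Rightarrow Q$, monoidality says that $\zeta_{ab}=Q(a)\zeta_b\circ\zeta_aP(b)$ in Notation 2.2. This is exactly the condition for $\zeta$ to be a transformation with $\zeta_*=e$ and with $\zeta^1,\zeta^2$ identities. So a monoidal icon gives a 2-morphism $(\zeta,\mathrm{id})$. These assignments preserve composition.

**Theorem 3.4.** *The resulting functor $\mathrm B:\mathsf{Gray}_G^{\mathrm{fr}}\to3\mathsf{Cat}_G$ is an equivalence.*

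*Proof.* Every object is equivalent to one in the image by Proposition 3.8. Every 1-morphism between such objects is equivalent to one in the image by Proposition 3.9. By Proposition 3.10, the higher morphisms between such 1-morphisms form a 2-category equivalent to the set of monoidal icons. This gives both assertions of Remark 3.2, with $\mathsf{Gray}_G^{\mathrm{fr}}$ in place of $G\mathsf{CrsBrd}$. ∎

Freeness is used only through the following lemma.

**Lemma 3.5.** *Every cover $P:\mathcal E\to\mathcal C$ of a free $G$-Gray-monoid has a section $S$ that is a strict morphism.*

*Proof.* Choose a preimage $S(x)$ for one generator $x$ in each orbit. Put $S(gxh)=gS(x)h$ and extend to composites. On 1-cells, $S$ preserves composition and both actions of $G$, and hence $\otimes$. There is a unique extension to 2-cells with $PS=\mathrm{id}$. The remaining equations are between 2-cells, and they hold because $P$ is locally faithful. ∎

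### 3.1. Strictifying objects

**Definition 3.6.** An *iconic $G$-monoid* is a 2-category $\mathcal K$ with object set $G$, a normal pseudofunctor $\odot:\mathcal K\times\mathcal K\to\mathcal K$ given on objects by multiplication, and icons
$$\mathsf a:(a\odot b)\odot c\Rightarrow a\odot(b\odot c),\qquad\mathsf l:e\odot a\Rightarrow a,\qquad\mathsf r:a\odot e\Rightarrow a$$
satisfying the pentagon and triangle axioms.

The 1-cells and 2-cells of $\mathcal K$ then form a monoidal category under $\odot$, with unit $1_e$. Mac Lane's theorem [Mac] applies to it: any two composites of constraints between two formal bracketings of the same word are equal. Normality gives $1_g\odot1_h=1_{gh}$. By the unit axiom for icons, $\mathsf a,\mathsf l,\mathsf r$ are identities when all their arguments are identity 1-cells.

**Lemma 3.7.** *For every iconic $G$-monoid $\mathcal K$ there are a free $G$-Gray-monoid $\mathcal W$, a 2-functor $V:\mathcal W\to\mathcal K$ that is the identity on objects and locally an equivalence, and an icon $\nu_{a,b}:V(a)\odot V(b)\Rightarrow V(ab)$, such that*
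$$\nu_{ab,c}\circ(\nu_{a,b}\odot1)=\nu_{a,bc}\circ(1\odot\nu_{b,c})\circ\mathsf a,\qquad\nu_{e,a}=\mathsf l,\qquad\nu_{a,e}=\mathsf r.\tag{3.1}$$
*If $\mathcal K$ is a $G$-Gray-monoid, then $V$ is a cover.*

*Proof.* A *letter* is a triple $(g,x,h)$ with $g,h\in G$ and $x:k\to k'$ a 1-cell of $\mathcal K$. We regard it as an arrow $gkh\to gk'h$. The 1-cells of $\mathcal W$ are the composable words in letters. Define $V$ on them by
$$V(g,x,h)=(1_g\odot x)\odot1_h$$
and composition. The 2-cells $w\Rightarrow w'$ of $\mathcal W$ are the 2-cells $V(w)\Rightarrow V(w')$ of $\mathcal K$. Since $V(e,x,e)\cong x$, the 2-functor $V$ is locally an equivalence.

Let $G$ act on both sides of words letter by letter, by $g'(g,x,h)h'=(g'g,x,hh')$. The action of $G\times G$ on letters is free. For $w:k\to k'$ and $w':l\to l'$, put $w\otimes w'=wl'\circ kw'$. This is strictly associative and unital on 1-cells.

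Call a tuple of words *basic* if one entry is a letter and the others are identities. Every tuple has a unique *standard factorization* $z=z_1\circ\dots\circ z_n$ into basic tuples, in which the position of the letter weakly increases from left to right.

For a letter $s=(g,x,h)$, let $\nu_{s,1_k}$ and $\nu_{1_k,s}$ be the rebracketings
$$V(s)\odot1_k\to(1_g\odot x)\odot(1_h\odot1_k)=V(sk),$$
$$1_k\odot V(s)\to((1_k\odot1_g)\odot x)\odot1_h=V(ks).$$
For a general pair $z$, let $\nu_z$ be the inverse of the iterated compositor of $\odot$ along the standard factorization, followed by $\nu_{z_1}\circ\dots\circ\nu_{z_n}$. For $n=0$ this is the identity. By Lemma 2.3(3) and local full faithfulness of $V$, the operation $\otimes$ extends uniquely to a normal pseudofunctor that makes $\nu$ an icon.

Consider a composite $(w_1,w_1')\circ(w_2,w_2')$ in which $w_1'$ or $w_2$ is an identity. Its standard factorization is the concatenation of those of the two factors. By the definition of $\nu$, the corresponding compositor of $\otimes$ is therefore an identity. So $\otimes$ is cubical.

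There is a unique icon $\mathsf a':(ab)c\Rightarrow a(bc)$ with
$$V(\mathsf a')\circ\nu_{ab,c}\circ(\nu_{a,b}\odot1)=\nu_{a,bc}\circ(1\odot\nu_{b,c})\circ\mathsf a.$$
At a basic triple with letter $(g,x,h)$, every factor other than $V(\mathsf a')$ is a rebracketing of a product of $x$ with four identity 1-cells. Rebracketings among identity 1-cells are trivial, so Mac Lane's theorem shows that $\mathsf a'$ is an identity at this triple.

By cubicality, both $(ab)c$ and $a(bc)$ have identity compositors along standard factorizations. Hence $\mathsf a'_z=\mathsf a'_{z_1}\circ\dots\circ\mathsf a'_{z_n}$ is an identity for every triple $z$. The two pseudofunctors are therefore equal, and the first equation of (3.1) holds. In the same way, the icons $\mathsf l\circ\nu_{e,a}^{-1}$ and $\mathsf r\circ\nu_{a,e}^{-1}$ are identities on letters, and so on all words. This gives strict unitality and the rest of (3.1).

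If $\mathcal K$ is a $G$-Gray-monoid, then every $\nu_z$ is an identity and $V(e,x,e)=x$. So $V$ is a cover. ∎

**Proposition 3.8.** *Every object of $3\mathsf{Cat}_G$ is equivalent to $\mathrm B\mathcal W$ for a free $G$-Gray-monoid $\mathcal W$.*

*Proof.* Every 3-category is triequivalent to a Gray-category ([GPS], [Gur, Corollary 9.15]). Passing to the full subcategory on the image of the base point, we may assume that our object is a 3-functor $\pi:\mathrm BG\to\mathrm B\mathcal C$, with $\mathcal C$ a Gray-monoid. Write its data as $\mu,\iota,\omega,\ell,r$.

*An iconic $G$-monoid.* Let $\mathcal K$ have object set $G$ and hom categories $\mathcal K(g,h)=\mathcal C(\pi(g),\pi(h))$. The evident 2-functor $E:\mathcal K\to\mathcal C$ is locally an isomorphism, and it is essentially surjective by hypothesis.

For $x:g\to g'$ and $y:h\to h'$, choose a 1-cell $x\odot y:gh\to g'h'$ and an invertible 2-cell
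$$\mu_{x,y}:\mu_{g',h'}\circ(E(x)\otimes E(y))\Rightarrow E(x\odot y)\circ\mu_{g,h}.$$
This is possible because $\mu_{g,h}$ is an equivalence. When $x$ and $y$ are identities, we choose identities. By Lemma 2.3(3), $\odot$ becomes a normal pseudofunctor and $\mu_{a,b}:E(a)E(b)\Rightarrow E(a\odot b)$ becomes a 2-transformation. Naturality of $\mu_{x,y}$ in 2-cells says that, for an icon $\zeta:a\Rightarrow a'$,
$$E(\zeta\odot1)\circ\mu_{a,b}=\mu_{a',b}\circ E(\zeta)E(b),\tag{3.2}$$
and similarly in the second variable.

By Lemma 2.3(2), there are unique icons $\mathsf a,\mathsf l,\mathsf r$ for which the families $\omega,\ell,r$ are 2-modifications
$$\begin{aligned}\omega&:\ E(\mathsf a)\circ\mu_{a\odot b,c}\circ\mu_{a,b}E(c)\Rrightarrow\mu_{a,b\odot c}\circ E(a)\mu_{b,c},\\ \ell&:\ E(\mathsf l)\circ\mu_{e,a}\circ\iota E(a)\Rrightarrow1,\\ r&:\ E(\mathsf r)\circ\mu_{a,e}\circ E(a)\iota\Rrightarrow1.\end{aligned}\tag{3.3}$$

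For a bracketing $T$ of four variables, let $\mu_T:E(a)E(b)E(c)E(d)\Rightarrow E(T)$ be the corresponding composite of three copies of $\mu$. For $(a\odot b)\odot(c\odot d)$ there are two such composites, joined by the 2-modification $\phi$. By (3.2) and (3.3), each edge $\mathsf e:T\Rightarrow T'$ of the pentagon gives a 2-modification $E(\mathsf e)\circ\mu_T\Rrightarrow\mu_{T'}$, whose components are whiskerings of $\omega$.

Let $\mathsf p_1,\mathsf p_2:T_0\Rightarrow T_1$ be the two paths around the pentagon. Composing along them gives 2-modifications
$$E(\mathsf p_i)\circ\mu_{T_0}\Rrightarrow\mu_{T_1}\qquad(i=1,2),$$
whose components are the two sides of (F-1) for $\pi$. So $\mathsf p_1=\mathsf p_2$, by uniqueness in Lemma 2.3(2).

Likewise, for each of the two paths $\mathsf q$ in the triangle, one side of (F-2) is a 2-modification
$$E(\mathsf q)\circ\mu_{a\odot e,b}\circ\mu_{a,e}E(b)\circ E(a)\,\iota\,E(b)\Rrightarrow\mu_{a,b}.$$
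The two paths are therefore equal, and $\mathcal K$ is an iconic $G$-monoid.

*The equivalence.* Take $\mathcal W,V,\nu$ from Lemma 3.7. Equip $EV:\mathcal W\to\mathcal C$ with the tensorator $E(\nu_{a,b})\circ\mu_{V(a),V(b)}$ and the given $\iota,\omega,\ell,r$. Whisker the first line of (3.3) with $E(\nu_{a,bc}\circ(1\odot\nu_{b,c}))$. By (3.1) and (3.2), the result says that $\omega$ is a 2-modification for the new tensorator. The same holds for $\ell$ and $r$, since $\nu_{e,a}=\mathsf l$ and $\nu_{a,e}=\mathsf r$. Axioms (F-1) and (F-2) involve only objects, so they are inherited from $\pi$.

Thus $EV$ is a 3-functor $\mathrm B\mathcal W\to\mathrm B\mathcal C$. It is a triequivalence because $EV$ is essentially surjective and locally an equivalence. Its restriction to $\mathrm BG$ has the same values and the same components $\mu,\iota,\omega,\ell,r$ as $\pi$. By Lemma 2.3(4), identity components define an invertible transformation from $\pi$ to this restriction. ∎

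### 3.2. Strictifying 1-morphisms

**Proposition 3.9.** *Let $\mathcal C,\mathcal D$ be $G$-Gray-monoids, with $\mathcal C$ free. Every 1-morphism $(A,\alpha):\mathrm B\mathcal C\to\mathrm B\mathcal D$ is equivalent to $(R,\mathrm{id})$ for a strict morphism $R$.*

*Proof.* Put $k=\alpha_*$. It is an object of $\mathcal D$, and so an element of $G$. The components of $\alpha$ are equivalences $\alpha_g:kg\to A(g)k$.

*The graph of $(A,\alpha)$.* Let $\Gamma$ be the following 2-category with object set $G$. A 1-cell $g\to h$ is a triple $(x,y,\theta)$, with $x\in\mathcal C(g,h)$, $y\in\mathcal D(g,h)$, and an invertible 2-cell
$$\theta:\alpha_h\circ ky\Rightarrow A(x)k\circ\alpha_g.$$
A 2-cell $(x,y,\theta)\Rightarrow(x',y',\theta')$ is a pair $f:x\Rightarrow x'$, $f':y\Rightarrow y'$ with
$$\theta'\cdot(\alpha_h\circ kf')=(A(f)k\circ\alpha_g)\cdot\theta.$$
To compose 1-cells, compose their first two entries, paste the squares $\theta$, and apply $A^2$. Identities are given by $A^1$. The pseudofunctor axioms for $A$ make this a 2-category.

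The projections $P:\Gamma\to\mathcal C$ and $Q:\Gamma\to\mathcal D$ are 2-functors. Since $y\mapsto\alpha_h\circ ky$ is an equivalence of hom categories, $P$ is surjective on 1-cells and locally fully faithful.

A pseudofunctor $a:\mathcal K\to\Gamma$ amounts to a pair of pseudofunctors $P(a),Q(a)$ that agree on objects, together with a 2-transformation
$$\theta_a:kQ(a)\Rightarrow A(P(a))k$$
whose components are the $\alpha_g$. Indeed, the axioms for $\theta_a$ say exactly that the images of 2-cells, the compositors and the unitors of $P(a)$ and $Q(a)$ pair up to give 2-cells of $\Gamma$. Below we omit $P$ inside $A$ and in subscripts of $\mu=\mu^A$.

*The tensor product.* For $a,b:\mathcal K\to\Gamma$, define $ab$ by $P(ab)=P(a)P(b)$ and $Q(ab)=Q(a)Q(b)$. By Lemma 2.3(1), there is a unique $\theta_{ab}$ that makes $\alpha^2$ a 2-modification
$$\alpha^2_{a,b}:\ \theta_{ab}\Rrightarrow\mu_{a,b}k\circ A(a)\theta_b\circ\theta_aQ(b).\tag{3.4}$$
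This construction commutes with precomposition, so it is given by a pseudofunctor $\otimes:\Gamma\times\Gamma\to\Gamma$. By Lemma 2.3(4), $\alpha^1$ is a 2-modification $\theta_e\Rrightarrow\iota k$.

Since the source of $\alpha$ is strict, axioms (T-1) and (T-2) for $\alpha$ read
$$\omega\cdot\phi^{-1}\cdot\alpha^2_{a,b}\cdot\alpha^2_{ab,c}=\alpha^2_{b,c}\cdot\alpha^2_{a,bc},\qquad\ell\cdot\phi^{-1}\cdot\alpha^1\cdot\alpha^2_{e,a}=\mathrm{id}=r\cdot\alpha^1\cdot\alpha^2_{a,e}.$$
Now read $a,b,c$ as pseudofunctors into $\Gamma$. Every factor is then an invertible 2-modification. The two sides of the first equation start at $\theta_{(ab)c}$ and $\theta_{a(bc)}$ respectively, and both end at
$$\mu_{a,bc}k\circ A(a)\mu_{b,c}k\circ A(a)A(b)\theta_c\circ A(a)\theta_bQ(c)\circ\theta_aQ(b)Q(c).$$
Their components agree, so $\theta_{(ab)c}=\theta_{a(bc)}$ by Lemma 2.3(1). The other two equations give $\theta_{ea}=\theta_a=\theta_{ae}$. Thus $\otimes$ is strictly associative and unital.

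The constraints of $\otimes$ are pairs of constraints of $\mathcal C$ and $\mathcal D$, and a 2-cell $(\mathrm{id},\mathrm{id})$ of $\Gamma$ is an identity. So $\otimes$ is normal and cubical. Hence $\Gamma$ is a $G$-Gray-monoid, $Q$ is a strict morphism, and $P$ is a cover.

*The strict morphism.* Choose a section $S$ of $P$ by Lemma 3.5, and put $R=QS$. Then $\theta_S$ is a 2-transformation $kR\Rightarrow Ak$ with components $\alpha_g$. Since $S$ commutes with $\otimes$, (3.4) says that $\alpha^2$ is a 2-modification on $\mathcal C\times\mathcal C$ of the type required of a transformation $R\Rightarrow A$. Axioms (T-1) and (T-2) involve only objects, and so hold as they do for $\alpha$.

Thus $\gamma=(k,\theta_S,\alpha^1,\alpha^2)$ is a transformation $R\Rightarrow A$ that restricts to $\alpha$ on $\mathrm BG$. Its component $k$ is invertible, so $(\gamma,\mathrm{id})$ is an equivalence $(R,\mathrm{id})\Rightarrow(A,\alpha)$. ∎

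### 3.3. Strictifying higher morphisms

**Proposition 3.10.** *Let $P,Q:\mathcal C\to\mathcal D$ be strict morphisms of $G$-Gray-monoids. Then $\zeta\mapsto(\zeta,\mathrm{id})$ is an equivalence from the set of monoidal icons $P\Rightarrow Q$ to the 2-category of 2-, 3- and 4-morphisms from $(P,\mathrm{id})$ to $(Q,\mathrm{id})$.*

*Proof.* Let $(\eta,m)$ be a 2-morphism. Then $m$ consists of an equivalence $u=m_*:e\to\eta_*$ and invertible 2-cells $m_g:\eta_g\circ ug\Rightarrow gu$. By the dual form of Lemma 2.3(2), there is a unique icon $\zeta:P\Rightarrow Q$ that makes these a 2-modification
$$m_a:\ \eta_a\circ uP(a)\Rrightarrow Q(a)u\circ\zeta_a.\tag{3.5}$$

Axiom (M-1) for $m$ reads $m_{gh}=m_h\cdot m_g\cdot\eta^2_{g,h}$. By (3.5), its two sides are the components of 2-modifications from $\eta_{ab}\circ uP(a)P(b)$ to
$$Q(a)Q(b)u\circ\zeta_{ab}\qquad\text{and}\qquad Q(a)Q(b)u\circ Q(a)\zeta_b\circ\zeta_aP(b)$$
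respectively. Uniqueness in Lemma 2.3(2) gives $\zeta_{ab}=Q(a)\zeta_b\circ\zeta_aP(b)$, so $\zeta$ is monoidal.

By (3.5), the data of $m$ form a modification $\zeta\Rrightarrow\eta$, because (M-1) and (M-2) involve only objects. This modification is invertible since $u$ is. So $(m,\mathrm{id})$ is an equivalence $(\zeta,\mathrm{id})\Rrightarrow(\eta,m)$.

Next let $(p,\rho):(\zeta,\mathrm{id})\Rrightarrow(\zeta',\mathrm{id})$ be a 3-morphism between monoidal icons. Then $\rho_*:1_e\Rightarrow p_*$ is invertible, and (P-1) reads $p_g\cdot\rho_*g=g\rho_*$. Hence the 2-modification
$$(Q(a)\rho_*)^{-1}\cdot p_a\cdot\rho_*P(a):\ \zeta'\Rrightarrow\zeta$$
has identity components, and $\zeta'=\zeta$.

Finally, a 4-morphism $\xi:(p,\rho)\to(q,\delta)$ between two such 3-morphisms must have $\xi_*=\delta_*\cdot\rho_*^{-1}$. This invertible 2-cell is a perturbation, since (P-1) involves only objects and holds for $\rho$ and $\delta$. So the category of morphisms $(\zeta,\mathrm{id})\Rrightarrow(\zeta',\mathrm{id})$ is contractible if $\zeta=\zeta'$, and empty otherwise. ∎

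## 4. $G$-crossed braided categories

**Theorem 4.1.** *The 2-functor $\Omega:\mathsf{Gray}_G^{\mathrm{fr}}\to G\mathsf{CrsBrd}$ of §4.2 is an equivalence.*

*Proof.* It is bijective on 2-morphisms by Proposition 4.3. It is essentially surjective on objects and on 1-morphisms by Proposition 4.4. ∎

Theorems 3.4 and 4.1 together prove Theorem A.

### 4.1. Definitions

A *strict* $G$-crossed braided category is a strict monoidal category $\mathfrak C=\coprod_{g\in G}\mathfrak C_g$ graded by $G$, with two further pieces of structure. The first is a strict action of $G$ by strict monoidal functors $F_g$ with $F_g(\mathfrak C_h)\subset\mathfrak C_{ghg^{-1}}$. The second is a family of natural isomorphisms $\beta_{x,y}:x\otimes y\to F_g(y)\otimes x$ for $x\in\mathfrak C_g$. These satisfy, for $y\in\mathfrak C_h$,
$$F_k(\beta_{x,y})=\beta_{F_k(x),F_k(y)},\tag{$\beta$1}$$
$$\beta_{x,y\otimes z}=(1\otimes\beta_{x,z})\circ(\beta_{x,y}\otimes1),\tag{$\beta$2}$$
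$$\beta_{x\otimes y,z}=(\beta_{x,F_h(z)}\otimes1)\circ(1\otimes\beta_{y,z}).\tag{$\beta$3}$$

In a general $G$-crossed braided category, the monoidal structure and the action are weak [JPR, §4.1]. These enter only through Galindo's theorem [Gal, Theorem 5.6]: *every $G$-crossed braided category is equivalent to a strict one.*

A *crossed functor* between strict ones is a degree-preserving strong monoidal functor $(\mathbf A,\mathbf A^1,\mathbf A^2)$ with monoidal natural isomorphisms $\mathbf a_g:F_g\mathbf A\Rightarrow\mathbf AF_g$. These satisfy, for $x\in\mathfrak C_g$,
$$(\mathbf a_{kl})_y=(\mathbf a_k)_{F_l(y)}\circ F_k((\mathbf a_l)_y),\tag{$\gamma$1}$$
$$\mathbf A(\beta_{x,y})\circ\mathbf A^2_{x,y}=\mathbf A^2_{F_g(y),x}\circ((\mathbf a_g)_y\otimes1)\circ\beta_{\mathbf A(x),\mathbf A(y)}.\tag{$\gamma$2}$$
It is *strict* if $\mathbf A^1$, $\mathbf A^2$ and all $\mathbf a_g$ are identities. The 2-morphisms of $G\mathsf{CrsBrd}$ are the monoidal natural isomorphisms that commute with the $\mathbf a_g$.

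**Remark 4.2.** The definition in [JPR] does not ask the 2-morphisms of $G\mathsf{CrsBrd}$ to be invertible. Their components correspond, however, to the cells $\eta_x$ of a transformation, which are required there to be invertible. So Theorem A must be read with invertibility on both sides, as we have done, or on neither.

Our argument also covers the second reading. General 2-morphisms occur only in Propositions 3.10 and 4.3. Neither these proofs nor the parts of §2.2 they use ever invert a cell $\eta_x$ or $\zeta_x$.

### 4.2. The 2-functor $\Omega$

For a $G$-Gray-monoid $\mathcal C$, define $\Omega\mathcal C=\mathfrak C$ by
$$\mathfrak C_g=\mathcal C(e,g),\qquad F_g(x)=gxg^{-1},\qquad\beta_{x,y}=\phi_{x,y},$$
with the tensor product of $\mathcal C$. On strict morphisms and monoidal icons, $\Omega$ is restriction.

**Proposition 4.3.** *The construction $\Omega$ is an equivalence from $\mathsf{Gray}_G$ to the 2-category of strict $G$-crossed braided categories, strict crossed functors, and all 2-morphisms of $G\mathsf{CrsBrd}$ between them.*

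*Proof.* Tensoring on the right by $g$ is an isomorphism $\mathcal C(e,l)\cong\mathcal C(g,lg)$. So every 1-cell or 2-cell of $\mathcal C$ is uniquely of the form $xg$, with $x$ in $\mathfrak C$. For $y\in\mathfrak C_l$, the Gray-monoid axioms give
$$x(lg)\circ yg=(x\otimes y)g,\qquad h(xg)=F_h(x)hg,\qquad(xg)h=x(gh),$$
$$\phi_{xg,yh}=\beta_{x,F_g(y)}\,gh.$$
Conversely, given $\mathfrak C$, put $\mathcal C(g,h)=\mathfrak C_{hg^{-1}}$ and take these formulas as definitions. The two constructions are inverse to each other, and the axioms correspond as follows.

- $\mathcal C$ is a 2-category exactly when $\mathfrak C$ is strict monoidal.
- The right action of $G$ is automatically a strict action by 2-functors, and it commutes with the left one.
- The left action is a strict action by 2-functors exactly when $F$ is a strict action by strict monoidal functors.
- $\phi$ is natural exactly when $\beta$ is.
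- $\phi$ respects composition in its two variables exactly when ($\beta$3) and ($\beta$2) hold. These force $\beta_{1,y}$ and $\beta_{x,1}$ to be identities, since they are invertible idempotents.
- The first equation of (2.1) is ($\beta$1). The other two are built into the formula for $\phi$.

A strict morphism satisfies $P(xg)=P(x)g$. By the formulas above, strict morphisms therefore correspond bijectively to graded functors that strictly preserve $\otimes$, $1$, $F$ and $\beta$.

Since $x\otimes y=xd\circ ay$, an icon $\zeta$ is monoidal exactly when $\zeta_{gxh}=g\zeta_xh$ for all $g,x,h$. Right equivariance says that $\zeta$ is determined by its restriction to $\mathfrak C$. The icon axioms then say that this restriction is a monoidal natural transformation, and left equivariance says that $\zeta_{F_g(x)}=F_g(\zeta_x)$. ∎

### 4.3. Essential surjectivity

**Proposition 4.4.** *Every $G$-crossed braided category is equivalent to $\Omega\mathcal W$ for a free $\mathcal W$. If $\mathcal C$ is free, every crossed functor $\Omega\mathcal C\to\Omega\mathcal D$ is isomorphic to a strict one.*

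*Proof.* By Galindo's theorem and Proposition 4.3, a given category is equivalent to some $\Omega\mathcal K$. Lemma 3.7 provides a cover $\mathcal W\to\mathcal K$ with $\mathcal W$ free. Its image under $\Omega$ is an equivalence in every degree, and hence an equivalence in $G\mathsf{CrsBrd}$.

For the second statement, let $(\mathbf A,\mathbf a):\mathfrak C\to\mathfrak D$ be the given functor. We again form its graph $\mathfrak E$. An object of degree $g$ is a triple $(x,y,\kappa)$ with $x\in\mathfrak C_g$, $y\in\mathfrak D_g$ and an isomorphism $\kappa:y\to\mathbf A(x)$. Morphisms are pairs of morphisms commuting with $\kappa$. Put
$$(x,y,\kappa)\otimes(x',y',\kappa')=\big(x\otimes x',\ y\otimes y',\ \mathbf A^2\circ(\kappa\otimes\kappa')\big),\qquad1=(1,1,\mathbf A^1),$$
$$F_g(x,y,\kappa)=\big(F_g(x),\ F_g(y),\ \mathbf a_g\circ F_g(\kappa)\big).$$

The monoidal functor axioms say that $\mathfrak E$ is strict monoidal. Monoidality of $\mathbf a_g$ says that $F_g$ is strict monoidal. Axiom ($\gamma$1), which forces $\mathbf a_e=\mathrm{id}$, says that $F$ is a strict action. By ($\gamma$2) and naturality of $\beta$, the pair $(\beta_{x,x'},\beta_{y,y'})$ is a morphism of $\mathfrak E$. It satisfies ($\beta$1)–($\beta$3) because each entry does.

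So $\mathfrak E$ is a strict $G$-crossed braided category, and the projections $P:\mathfrak E\to\mathfrak C$ and $Q:\mathfrak E\to\mathfrak D$ are strict. By the definitions of $\otimes$, $1$ and $F_g$, the maps $\kappa$ form an invertible 2-morphism $Q\Rightarrow\mathbf AP$.

The functor $P$ is fully faithful and surjective on objects, so it corresponds to a cover under Proposition 4.3. Lemma 3.5 gives a strict section $S$. Then $QS$ is strict, and $QS\cong\mathbf APS=\mathbf A$. ∎

## Appendix A. Functors and higher morphisms of Gray-monoids

These are the definitions of [Gur, Chapter 4], in the form drawn in [JPR, Appendix A] and with the same labels. We use Notation 2.2, with $a,b,c,d$ the projections $\mathcal C^n\to\mathcal C$, and we suppress whiskering in the axioms. Each numbered axiom equates two 2-modifications, so it is a condition on *objects* of $\mathcal C$ only.

A **3-functor** $A:\mathrm B\mathcal C\to\mathrm B\mathcal D$ consists of a pseudofunctor $A:\mathcal C\to\mathcal D$, 2-transformations $\mu_{a,b}:A(a)A(b)\Rightarrow A(ab)$ and $\iota:1\Rightarrow A(1)$ whose components are equivalences, and invertible 2-modifications
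$$\omega_{a,b,c}:\mu_{ab,c}\circ\mu_{a,b}A(c)\Rrightarrow\mu_{a,bc}\circ A(a)\mu_{b,c},$$
$$\ell_a:\mu_{1,a}\circ\iota A(a)\Rrightarrow1,\qquad r_a:\mu_{a,1}\circ A(a)\iota\Rrightarrow1,$$
such that
$$\omega_{b,c,d}\cdot\omega_{a,bc,d}\cdot\omega_{a,b,c}=\omega_{a,b,cd}\cdot\phi^{-1}\cdot\omega_{ab,c,d},\tag{F-1}$$
$$\ell_b\cdot\omega_{a,1,b}=r_a.\tag{F-2}$$

A **transformation** $\eta:A\Rightarrow B$ consists of an object $\eta_*$, a 2-transformation $\eta_a:\eta_*A(a)\Rightarrow B(a)\eta_*$ whose components are equivalences, and invertible 2-modifications
$$\eta^1:\eta_1\circ\eta_*\iota^A\Rrightarrow\iota^B\eta_*,$$
$$\eta^2_{a,b}:\eta_{ab}\circ\eta_*\mu^A_{a,b}\Rrightarrow\mu^B_{a,b}\eta_*\circ B(a)\eta_b\circ\eta_aA(b),$$
such that
$$\omega^B\cdot\phi^{-1}\cdot\eta^2_{a,b}\cdot\eta^2_{ab,c}=\eta^2_{b,c}\cdot\phi\cdot\eta^2_{a,bc}\cdot\omega^A,\tag{T-1}$$
$$\ell^B\cdot\phi^{-1}\cdot\eta^1\cdot\eta^2_{1,a}=\ell^A,\qquad r^B\cdot\eta^1\cdot\phi\cdot\eta^2_{a,1}=r^A.\tag{T-2}$$

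A **modification** $m:\eta\Rrightarrow\zeta$ consists of a 1-cell $m_*:\eta_*\to\zeta_*$ and an invertible 2-modification $m_a:\zeta_a\circ m_*A(a)\Rrightarrow B(a)m_*\circ\eta_a$, such that
$$\phi^{-1}\cdot\eta^2_{a,b}\cdot m_{ab}=m_b\cdot m_a\cdot\zeta^2_{a,b}\cdot\phi,\tag{M-1}$$
$$\phi^{-1}\cdot\eta^1\cdot m_1=\zeta^1\cdot\phi.\tag{M-2}$$

A **perturbation** $\rho:m\to n$ is a 2-cell $\rho_*:m_*\Rightarrow n_*$ such that
$$n_a\cdot\rho_*A(a)=B(a)\rho_*\cdot m_a.\tag{P-1}$$
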